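\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{The ground state of one-dimensional $SU(2)$ spinor bosons with finite range Gaussian interactions beyond the asymptotic Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the ground state energy of one-dimensional $SU(2)$ spinor bosons with a repulsive Gaussian potential through second order in its width $\alpha$, at every value of the Lieb-Liniger coupling. The remainder is proved to be $O(\alpha^{13/6})$ per particle, uniformly in the size of the system. The first order term renormalizes the coupling. The second order term also contains the pressure and the local three-body correlation of the Lieb-Liniger gas. The asymptotic Bethe ansatz misses the three-body term at every coupling, even when the exact two-body phase shift is used. The result extends to every smooth, rapidly decaying repulsive potential.
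\end{abstract}

\maketitle

\section{Introduction}

The Lieb-Liniger (LL) gas \cite{LL} is the standard model for bosons in one dimension (1D). Its contact interaction idealizes a potential of small width $\alpha$, and one would like to know how the equation of state depends on that width. A natural tool is the asymptotic Bethe ansatz (ABA) of Sutherland \cite{Sutherland}, in which the two-body phase shift is inserted into the Bethe equations. Its justification requires scattering without diffraction.

Lee, Guan, del Campo and Batchelor \cite{Lee} applied the ABA to $SU(2)$ spinor bosons with a Gaussian potential. They replaced the coupling $c$ by $ce^{-\alpha^2k^2/8}$, where $k$ is the relative quasimomentum, and obtained a strong coupling expansion of the energy whose first correction is of order $\alpha^2$. Veksler and Fishman \cite{VF} later modelled a finite range by three $\delta$-functions, and Jachymski \emph{et al.} \cite{Jachymski} related that model to the effective range of atoms in a waveguide. Kristensen and Pricoupenko \cite{KP} studied the effect of the effective range on integrability. Cappellaro and Salasnich \cite{CS} computed finite range corrections at weak coupling from Gaussian fluctuations. Effective three-body forces are known to arise in waveguides from virtual transverse excitations \cite{Mazets}.

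The rigorous results closest to ours concern two other limits. Griesemer, Hofacker and Linden \cite{GHL} proved norm resolvent convergence to the contact interaction at fixed particle number. Agerskov, Reuvers and Solovej \cite{ARS} proved that a fixed repulsive potential with scattering length $a_{\rm 1D}$ has energy density $\frac{\pi^2}{3}n^3[1+2na_{\rm 1D}+o(n)]$ as the density $n$ tends to zero. There $\gamma=c/n$ tends to infinity. Neither result gives the dependence on the width of an extended gas at finite $\gamma$.

In this paper we obtain that dependence through order $\alpha^2$ for all $0<\gamma<\infty$, without assuming that the finite range model is integrable. The energy has a positive term linear in $\alpha$, which is absent from Ref.~\cite{Lee}. The exact phase shift repairs this term, but the ABA then fails at order $\alpha^2$ by an amount that we compute.

Section \ref{Model} defines the model and states the result. In Section \ref{Flow} we derive a flow equation for the energy, and in Section \ref{Ground} we integrate it. Section \ref{Thermo} gives the thermodynamics and its strong and weak coupling limits. The comparison with the ABA is made in Section \ref{ABA}, and Section \ref{Conc} is a summary. The estimates used along the way are proved in the appendices.

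\section{The Model}
\label{Model}

We place $N$ two-component bosons on a ring of length $L$, with $n=N/L$ and $\hbar=2m=1$. In a magnetic field $H$ the Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{j}\partial_j^2+\sum_{j<l}V(x_j-x_l)-\frac H2(N_\uparrow-N_\downarrow),
\qquad V(x)=\sum_{p\in\mathbb Z}V_\alpha(x+pL).
\end{equation}
Here $V_\alpha=2cv_\alpha$ with $c>0$, and $v_\alpha(x)=\alpha^{-1}v(x/\alpha)$. The profile $v$ is any even, non-negative Schwartz function with $\int v=\int y^2v=1$. The model of Ref.~\cite{Lee} has $v(y)=e^{-y^2/2}/\sqrt{2\pi}$. By $\alpha=0$ we mean the LL potential $2c\delta(x)$.

The spin-independent part of $\mathcal H$ has a unique positive ground state $\Psi$ among all functions of the positions. Hence $\Psi$ is invariant under permutations, translations and reflection, and the spinor ground state is fully polarized \cite{EL}. Its energy is $E(c,\alpha)-|H|N/2$, where $E(c,\alpha)$ is the eigenvalue of $\Psi$. We drop the field from now on.

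We normalize $\Psi$, write $\langle\cdot\rangle$ for averages with weight $\Psi^2$, and put $h=\ln\Psi$ and $h_j=\partial_jh$. The correlation functions are
\begin{equation}
\rho_k(x_1,\dots,x_k)=\frac{N!}{(N-k)!}\int\Psi^2\,dx_{k+1}\cdots dx_N .
\end{equation}
We abbreviate $\rho_2(x)=\rho_2(x,0)$, $R(x,s)=\rho_3(0,x,s)$ and $R(0)=R(0,0)$. These functions are extended periodically. Integrals of them without limits run over $\mathbb R$.

The shape of the potential enters through two numbers,
\begin{equation}
m_p=\int v(y)\Big[\int|y-s|\,v(s)\,ds\Big]^p dy,\qquad p=1,2,
\end{equation}
which define the renormalized coupling
\begin{equation}
\tilde c=c+\frac{m_1}{2}c^2\alpha+\frac{1+m_2}{4}c^3\alpha^2 .\label{ctilde}
\end{equation}
For the Gaussian, $m_1=2/\sqrt\pi$ and $m_2=\frac13+2\sqrt3/\pi$. These are $\mathbb E|\xi|$ and $\mathbb E|\xi\xi'|$ for centred normal variables of variance $2$ and correlation $\frac12$.

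\begin{theorem}
Let $n$ and $c$ lie in a compact subset of $(0,\infty)$. There are constants $\alpha_0$, $L_0$ and $C$, depending only on this set and on $v$, such that for $0<\alpha\le\alpha_0$ and $L\ge L_0$,
\begin{equation}
\left|\frac{E(c,\alpha)}{L}-\frac{E(\tilde c,0)}{L}-\frac{\alpha^2}{2}\Big[c^2R_{\rm LL}(0)-cnP_{\rm LL}\Big]\right|\le C\alpha^{13/6}.\label{main}
\end{equation}
Here $R_{\rm LL}(0)$ and $P_{\rm LL}=-\partial_LE(c,0)$ are the local three-body correlation and the pressure of the LL ground state with the same $N$, $L$ and $c$. Moreover
\begin{equation}
R_{\rm LL}(0)\ge n^3e^{-8\gamma}/16>0 .\label{positive}
\end{equation}
\end{theorem}

In Sections \ref{Flow} and \ref{Ground} and in the appendices, constants denoted by $C$ or implied by $O(\cdot)$ are independent of $N$, $L$ and $\alpha$ unless stated otherwise.

\section{The Flow Equation}
\label{Flow}

We need four functions built from the profile,
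\begin{equation}
a(y)=\int_0^yv,\quad w(y)=\int_{|y|}^\infty s\,v(s)\,ds,\quad b(y)=\int_0^yw,\quad \ell(y)=\frac12\int|y-s|v(s)\,ds .
\end{equation}
The function $w$ is even, non-negative and Schwartz, with $w'=-yv$ and $\int w=1$. Also $\ell'=a$ and $\ell=ya+w$. Integration by parts gives
\[
\int yva=\int vw,\qquad \int vab=\frac18-\frac12\int wa^2,\qquad \int yva\ell=\int w(v\ell+a^2).
\]
Since $m_1=2\int v\ell$ and $m_2=4\int v\ell^2$, it follows that
\begin{equation}
\int vw=\frac{m_1}4,\qquad \int v(w\ell+ab)+\int wa^2=\frac{1+m_2}{8}.\label{moments}
\end{equation}
With $w_\alpha(x)=\alpha^{-1}w(x/\alpha)$ we have $\partial_\alpha v_\alpha=\alpha w_\alpha''$. For $\alpha>0$ the Hellmann-Feynman theorem therefore gives
\begin{equation}
\partial_cE=L\int v_\alpha\rho_2,\qquad \partial_\alpha E=Lc\alpha\int w_\alpha\rho_2''.\label{HF}
\end{equation}

To evaluate the second integral we single out one pair. Regard
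\[
\psi(x)=\sqrt{N(N-1)}\,\Psi(x/2,-x/2,\cdot)
\]
as an even function of $x$ whose values are wavefunctions of the other $N-2$ particles. It obeys
\begin{equation}
2\psi''=(V+U+\mathcal G)\psi,\qquad U(x)=\sum_{l\ge3}\big[V(x/2-x_l)+V(x/2+x_l)\big].\label{psi}
\end{equation}
Here $\mathcal G=\mathcal H_{N-2}+\frac12\mathcal P^2-E_N$ does not depend on $x$. The subscripts give particle numbers, and $\mathcal P$ is the total momentum of the other particles. Adding particles in the constant orbital shows that
\begin{equation}
E_N\le E_{N-k}+2kcn,\label{add}
\end{equation}
so that $\mathcal G\ge-4cn$. Put $\tau=\|\psi'\|^2$ and $\sigma=(\psi,\psi'')-\tau$. Since $\rho_2=\|\psi\|^2$, Eq.~\eqref{psi} gives
\begin{equation}
\rho_2''=2\sigma+4\tau,\qquad 2\sigma'=(\psi,(V'+U')\psi)=V'\rho_2+\int V_\alpha'(s)R(x,s)\,ds.\label{stress}
\end{equation}

Let $\omega$ be either $v$ or $w$, and let $\Omega(x)=\int_0^x\sum_p\omega_\alpha(s+pL)\,ds$. We integrate the second equation in \eqref{stress} over a period against the periodic function $\phi=\Omega-x/L$. Three facts are needed.
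\begin{itemize}
\item The total momentum vanishes, so $\int_0^L2\sigma=-4\int_0^L\tau=-2nE_{\rm kin}$, where $E_{\rm kin}=\|\nabla\Psi\|^2$.
\item The symmetry $R(x,s)=R(x-s,-s)$ allows us to replace $\phi(x)$ by $\frac12[\phi(x)-\phi(x-s)]$ in the three-body term.
\item We have $\int_0^LR(x,s)\,dx=(N-2)\rho_2(s)$.
\end{itemize}
The result is the exact sum rule
\begin{equation}
2\int\omega_\alpha\sigma=-nP-\int V_\alpha'\Omega\rho_2+\iint\frac1{\alpha^2}\Gamma\Big(\frac x\alpha,\frac s\alpha\Big)R(x,s)\,dx\,ds,\label{sumrule}
\end{equation}
where
\begin{equation}
P=\frac{2E_{\rm kin}}L-\frac12\int xV_\alpha'\rho_2,\qquad \Gamma(x,s)=-c\,v'(s)\int_{x-s}^x\omega .
\end{equation}
The quantity $P$ is the virial expression for the pressure. The kernel $\Gamma$ decays faster than any power, and $\iint\Gamma=c$.

In Appendix \ref{Short} we prove that, for $0\le\alpha\le\alpha_0$ and all $x$ and $t>0$,
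\begin{gather}
\rho_k\le C\quad(k\le5),\qquad \int_x^{x+1}\tau\le C,\label{E1}\\
\sum_j\langle h_j^4\rangle\le CL,\label{E2}\\
|\rho_2(x)-\rho_2(0)|\le C|x|^{1/2},\qquad \frac1{t^2}\int_{|z|<t}|R(z)-R(0)|\,d^2z\le Ct^{1/2}.\label{E3}
\end{gather}
We also prove that for $\alpha>0$ there is a number $0\le\rho_*\le C$ such that, for $|\alpha y|\le1$,
\begin{equation}
\begin{split}
\rho_2(\alpha y)&=\rho_*[1+2c\alpha\ell(y)]+O\big(\alpha^{5/4}(1+y^2)\big),\\
\tau(\alpha y)&=\rho_*c^2a(y)^2+O\big(\alpha^{1/4}(1+y^2)\big).
\end{split}\label{E4}
\end{equation}
By \eqref{E1}, the region $|x|>1$ and the periodic images contribute less than any power of $\alpha$ to integrals of $\rho_2$ or $\tau$ against the rescaled Schwartz functions.

Now take $\omega=w$. By \eqref{E3}, the last term of \eqref{sumrule} is $cR(0)+O(\alpha^{1/2})$. By \eqref{E4}, up to errors $O(\alpha^{1/4})$,
\[
-\int V_\alpha'\Omega\rho_2=\rho_*\Big[\frac{2c}\alpha\int vw+4c^2\int v(w\ell+ab)\Big],\qquad 4\int w_\alpha\tau=4c^2\rho_*\int wa^2 .
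\]
Equations \eqref{moments}, \eqref{HF} and \eqref{stress} then yield
\begin{align}
L^{-1}\partial_\alpha E&=\rho_*\Big[\frac{m_1}2c^2+\frac{1+m_2}2c^3\alpha\Big]+\alpha\big[c^2R(0)-cnP\big]+O(\alpha^{5/4}),\label{dalpha}\\
L^{-1}\partial_cE&=\rho_*(1+m_1c\alpha)+O(\alpha^{5/4}).\label{dc}
\end{align}
Eliminating $\rho_*$ gives the flow equation
\begin{equation}
\frac1L(\partial_\alpha-\beta\,\partial_c)E=\alpha\big[c^2R(0)-cnP\big]+O(\alpha^{5/4}),\label{flow}
\end{equation}
with $\beta(c,\alpha)=\frac12m_1c^2+\frac12(1+m_2-m_1^2)c^3\alpha$.

\section{The Ground State}
\label{Ground}

The quantities $R(0)$ and $P$ in \eqref{flow} belong to the finite range gas and must be replaced by their LL values. Perturbation theory does not justify this uniformly in $L$, because the spectral gap closes. We use two properties of the LL ground state instead.

The first is a pointwise gradient bound. In the sector $x_1\le\dots\le x_N\le x_1+L$, set $x_{k+N}=x_k+L$ and $d_k=x_{k+1}-x_k$. In Appendix \ref{Gradient} we prove that, for $\alpha=0$,
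\begin{equation}
p_k:=(\partial_{k+1}-\partial_k)\ln\Psi\le\frac{c}{1+cd_k/2}.\label{grad}
\end{equation}

The second is a stability estimate. Let $\Psi$ be the LL ground state with coupling $c$ and Hamiltonian $\mathcal H_{\rm LL}$. Let $\hat\Psi$ be the ground state for a coupling $\hat c$ and a width in $(0,\alpha_0]$, and mark its correlations with hats. In Appendix \ref{Stability} we prove that, for $0<\eta\le1$,
\begin{equation}
(\hat\Psi,\mathcal H_{\rm LL}\hat\Psi)\le E(c,0)+\eta L
\quad\Longrightarrow\quad
|\hat\rho_2(0)-\rho_2(0)|+|\hat R(0)-R(0)|\le C\eta^{1/6}.\label{stab}
\end{equation}

We can now prove the theorem. Let $c(s)$ solve $dc/ds=-\beta(c(s),s)$ on $[0,\alpha]$, with $c(\alpha)=c$. Then $c(s)=c+O(\alpha)$. Integrating the equation for $1/c(s)$ gives
\[
\frac1{c(0)}=\frac1c-\frac{m_1}2\alpha-\frac{1+m_2-m_1^2}4c\alpha^2+O(\alpha^3),
\]
that is, $c(0)=\tilde c+O(\alpha^3)$.

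Let $\hat\Psi$ be the ground state with parameters $(c(s),s)$, where $0<s\le\alpha$. By \eqref{dalpha} and \eqref{dc}, both derivatives of $E$ are $O(L)$. Also $E$ is continuous at zero width (Appendix \ref{Short}). Hence $E(c(s),s)=E(c,0)+O(\alpha L)$. By \eqref{E4},
\[
(\hat\Psi,\mathcal H_{\rm LL}\hat\Psi)-E(c(s),s)=L\Big[c\hat\rho_2(0)-c(s)\int v_s\hat\rho_2\Big]=O(\alpha L).
\]
Thus \eqref{stab} applies with $\eta=C\alpha$.

Again by \eqref{E4}, the pressure of $\hat\Psi$ is $2E(c(s),s)/L-c\hat\rho_2(0)+O(\alpha)$. Scaling gives $P_{\rm LL}=2E(c,0)/L-c\rho_2(0)$. So $\hat R(0)$ and $\hat P$ are both within $O(\alpha^{1/6})$ of their LL values, and \eqref{flow} becomes
\begin{equation}
\frac1L\frac{d}{ds}E(c(s),s)=s\big[c^2R_{\rm LL}(0)-cnP_{\rm LL}\big]+O(s\alpha^{1/6}).
\end{equation}
Integration from $0$ to $\alpha$ proves \eqref{main}.

For \eqref{positive}, note that $\sum_k(d_k+d_{k+1})=2L$. At least $N/2$ consecutive triples therefore have $d_k+d_{k+1}\le4/n$. Move such a triple to its centre of mass $\bar x$. This is a displacement along $-(e_{k+1}-e_k)$ and $-(e_{k+2}-e_{k+1})$, where the $e_k$ are the coordinate vectors, by the amounts $\bar x-x_k$ and $x_{k+2}-\bar x$. These amounts add up to $d_k+d_{k+1}$. Since $p_k,p_{k+1}\le c$, the value of $\Psi^2$ drops by a factor of at most $e^{8\gamma}$. Integrating over the two spacings and the other coordinates gives
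\[
\frac N2\le\frac12\Big(\frac4n\Big)^2e^{8\gamma}LR_{\rm LL}(0),
\]
which is \eqref{positive}.

\section{The Thermodynamics in the Limit $n\alpha\ll1$}
\label{Thermo}

The energy density $\mathcal E=\lim E/L$ exists and is convex in $n$ \cite{Ruelle}. At $\alpha=0$ it is obtained from the equation \cite{LL}
\begin{equation}
2\pi\varrho(k)=1+\int_{-Q}^Q\vartheta'(k-k')\varrho(k')\,dk',\qquad n=\int_{-Q}^Q\varrho(k)\,dk,\label{lieb}
\end{equation}
with $\vartheta(k)=2\tan^{-1}(k/c)$. Write $\int_{-Q}^Qk^p\varrho\,dk=n^{p+1}\epsilon_p(\gamma)$, so that $\mathcal E_{\rm LL}=n^3\epsilon_2$. The energy is concave in $c$, so its $c$-derivative converges, and $P_{\rm LL}\to n^3(2\epsilon_2-\gamma\epsilon_2')$.

Since \eqref{main} holds for arbitrarily small $\alpha$, it forces $R_{\rm LL}(0)$ to converge as well. The limit $n^3g_3(\gamma)$ was calculated by Cheianov, Smith and Zvonarev \cite{CSZ}:
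\begin{equation}
g_3=\frac{3\epsilon_4'}{2\gamma}-\frac{5\epsilon_4}{\gamma^2}+\Big(1+\frac\gamma2\Big)\epsilon_2'-\frac{2\epsilon_2}\gamma-\frac{3\epsilon_2\epsilon_2'}\gamma+\frac{9\epsilon_2^2}{\gamma^2}.\label{g3}
\end{equation}
The theorem thus gives, for every $\gamma>0$,
\begin{equation}
\boxed{\;\frac{\mathcal E}{n^3}=\epsilon_2(\tilde\gamma)+\frac{(n\alpha)^2}2\Big[\gamma^2g_3(\gamma)-\gamma\big(2\epsilon_2-\gamma\epsilon_2'\big)\Big]+O\big((n\alpha)^{13/6}\big),\;}\label{energy}
\end{equation}
where $\tilde\gamma=\tilde c/n$. For the Gaussian,
\begin{equation}
\tilde\gamma=\gamma+\frac{\gamma^2}{\sqrt\pi}\,n\alpha+\Big(\frac13+\frac{\sqrt3}{2\pi}\Big)\gamma^3(n\alpha)^2 .
\end{equation}

The chemical potential follows from convexity. Either one-sided derivative of $\mathcal E$ lies between the difference quotients with steps $\pm\alpha^{13/12}$ in $n$. The explicit terms of \eqref{energy} are smooth in $n$, so
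\begin{equation}
\frac\mu{n^2}=3\epsilon_2-\gamma\epsilon_2'+\frac{m_1}2\gamma^2(2\epsilon_2'-\gamma\epsilon_2'')\,n\alpha+O\big((n\alpha)^{13/12}\big).
\end{equation}
The correction is positive because $\epsilon_2$ is increasing and concave.

At strong coupling, $\epsilon_2=\frac{\pi^2}3(1-4/\gamma+12/\gamma^2+\cdots)$ and $g_3=O(\gamma^{-6})$ \cite{LL,GS}. Expanding each coefficient of \eqref{energy} gives
\begin{equation}
\begin{split}
\mathcal E=\frac{\pi^2n^3}3\Big\{&1-\frac4\gamma+\frac{12}{\gamma^2}+\cdots+2m_1n\alpha\Big(1-\frac6\gamma+\cdots\Big)\\
&+(n\alpha)^2\big[(m_2-m_1^2)\gamma+9m_1^2-6m_2+\cdots\big]+\cdots\Big\}.
\end{split}\label{strong}
\end{equation}
This is consistent with Ref.~\cite{ARS}, since $a_{\rm 1D}=-2/c+m_1\alpha+\frac12(m_2-m_1^2)c\alpha^2+\cdots$ by Appendix \ref{Phase}.

At weak coupling, $\epsilon_2=\gamma-\frac4{3\pi}\gamma^{3/2}+\cdots$ and $g_3=1-\frac6\pi\sqrt\gamma+\cdots$ \cite{LL,GS}. The terms of order $\gamma^2$ in the bracket of \eqref{energy} cancel, and the coefficient of $(n\alpha)^2$ starts with $-\frac8{3\pi}\gamma^{5/2}$. As an independent check, the same coefficient appears in the Bogoliubov energy
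\[
\int\frac{dk}{4\pi}\Big[\sqrt{k^4+2n\widehat Vk^2}-k^2-n\widehat V\Big],\qquad \widehat V(k)=2ce^{-\alpha^2k^2/2}.
\]

\section{Comparison with the Asymptotic Bethe Ansatz}
\label{ABA}

The ABA for the polarized gas is Eq.~\eqref{lieb} with a modified phase $\vartheta$. Reference \cite{Lee} uses $\vartheta=2\tan^{-1}(ke^{\alpha^2k^2/8}/c)$. The resulting energy is even in $\alpha$, so it lacks the term $\gamma^2\epsilon_2'n\alpha/\sqrt\pi$ of \eqref{energy}. By \eqref{strong}, that term survives at strong coupling. It is lost when the Gaussian is expanded in derivatives of $\delta(x)$. Such an expansion is valid on plane waves, but the Bethe wavefunction has a kink at contact, and $\int|x|v_\alpha$ is of first order in $\alpha$.

The sign of the effect can be settled for all widths. Let $A$ be the Hessian of $h$ and $\|A\|$ its Hilbert-Schmidt norm. Differentiate $\Delta h+|\nabla h|^2=\sum_{j<l}V-E$ with respect to $x_j$, multiply by $h_j\Psi^2$, integrate, and sum over $j$. This gives
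\begin{equation}
\langle\|A\|^2\rangle=\sum_{j<l}\langle V''(x_j-x_l)\rangle.\label{bochner}
\end{equation}
For the Gaussian, $\partial_\alpha V=\alpha V''$. Hence
\begin{equation}
\partial_\alpha E=\alpha\langle\|A\|^2\rangle>0
\end{equation}
for all $N\ge2$ and all positive $L$, $c$ and $\alpha$. The expansion of Ref.~\cite{Lee} instead decreases with $\alpha$ at large $\gamma$.

One can improve the ABA by using the exact two-body phase. In Appendix \ref{Phase} we find that this phase and the resulting energy are
\begin{align}
\vartheta(k)&=2\tan^{-1}(k/\tilde c)+\tfrac12c\alpha^2k+O(\alpha^3),\label{phase}\\
\mathcal E_{\rm ABA}&=\mathcal E_{\rm LL}(n,\tilde c)-\tfrac12c\alpha^2nP_{\rm LL}+O(\alpha^3).\label{eaba}
\end{align}
The coupling $\tilde c$ of Section \ref{Ground} thus reappears from a separate two-body calculation. The pressure term is that of hard rods of negative length $-c\alpha^2/2$. Comparison with \eqref{energy} gives
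\begin{equation}
\mathcal E-\mathcal E_{\rm ABA}=\tfrac12c^2\alpha^2n^3g_3(\gamma)+O(\alpha^{13/6}).
\end{equation}
By \eqref{positive}, the leading term is strictly positive at every coupling. It is the first order energy shift of a repulsive three-body contact interaction of strength $3c^2\alpha^2$ per triple. It dominates the whole $\alpha^2$ coefficient at weak coupling and is strongly suppressed at strong coupling.

\section{Conclusion}
\label{Conc}

We have proved the expansion \eqref{energy} for the ground state energy of 1D spinor bosons with a narrow repulsive potential. It holds at every coupling, and its coefficients are given by the LL integral equation. The ABA with the exact phase shift is correct at first order in the width and underestimates the energy at second order.

The proof does not use the closed form \eqref{g3}, which is quoted from Ref.~\cite{CSZ}. We do not expect the exponent $13/6$ to be optimal, and our constants are not uniform as $\gamma\to0$ or $\gamma\to\infty$. Spin excitations and finite temperature, where odd-wave scattering also enters, are not treated here.

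\appendix

\section{Proof of the Short Distance Estimates}
\label{Short}

We take $\alpha>0$ until the last subsection.

\subsection{Bounded correlations}

We start from a Schr\"odinger inequality of the type introduced in Ref.~\cite{HO}. Let $\psi_k=\sqrt{N!/(N-k)!}\,\Psi(x_1,\dots,x_k,\cdot)$, and let $U_k\ge0$ contain all interactions that involve the first $k$ particles. The Schr\"odinger equation and \eqref{add} give
\begin{equation}
\tfrac12\Delta\rho_k\ge\|\nabla\psi_k\|^2+(\psi_k,U_k\psi_k)-2kcn\rho_k.\label{HO}
\end{equation}
Let $\mathcal N$ be the number of particles in a unit interval $I$. Integrate \eqref{HO} against $\prod_j\chi(x_j)$, where $\chi\ge0$ is smooth, equals $1$ on $I$ and is supported in an interval of length $3$. Translation invariance and H\"older's inequality give
\begin{equation}
\int_{I^k}\big[\|\nabla\psi_k\|^2+(\psi_k,U_k\psi_k)\big]\le C_k\langle\mathcal N^k\rangle.\label{loc}
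\end{equation}
The left side is at least the kinetic and mutual potential energy of the particles in $I$, weighted by $(\mathcal N-1)\cdots(\mathcal N-k+1)$.

Cut $I$ into $m$ equal cells, and let $\Lambda$ be the lowest Neumann energy of two particles in one cell. Grouping the particles of each cell into pairs bounds the energy in $I$ below by $\Lambda(\mathcal N-m)_+/2$. Hence
\[
\tfrac14\Lambda\langle\mathcal N^k\rangle-\Lambda C_{m,k}\le C_k\langle\mathcal N^k\rangle .
\]
As $\alpha\to0$, $\Lambda$ tends to its value for the contact interaction, which is asymptotic to $2cm$ for large $m$. We fix $m$, and then $\alpha_0$, so that $\Lambda\ge8C_k$ for all $k\le5$. Then $\langle\mathcal N^k\rangle\le C$, so the integral of $\rho_k$ over any unit cube is bounded.

By \eqref{HO}, $\Delta\rho_k\ge-C\rho_k$. The mean value inequality for subsolutions now gives $\rho_k\le C$. Finally, \eqref{psi} gives $2\tau\le\rho_2''+4cn\rho_2$. Integrating this against a cutoff completes the proof of \eqref{E1}.

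\subsection{The pair wavefunction}

Let $J(x)=c\alpha\ell(x/\alpha)$, so that $2J''=V_\alpha$ and $|J'|\le c/2$. Put $\varphi=\chi e^{-J}\psi$, where now $\chi$ is an even cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The factor $e^{-J}$ removes $V_\alpha$ from \eqref{psi}, and $V-V_\alpha$ is bounded on $[-2,2]$. Thus
\[
-2\varphi''+2\mathcal M^2\varphi=\mathcal F,\qquad \mathcal M=\big(\tfrac12\mathcal G+2cn+1\big)^{1/2}\ge1,
\]
where $\mathcal F$ is supported in $[-2,2]$ and $\|\mathcal F\|\le C(\|\psi\|+\|\psi'\|+\|U\psi\|)$. The bounds on $\rho_3$ and $\rho_4$ give $\|U\psi\|^2\le C/\alpha$. By the spectral theorem,
\[
\varphi'(x)=-\frac14\int{\rm sgn}(x-s)\,e^{-\mathcal M|x-s|}\mathcal F(s)\,ds .
\]
Since $\varphi'$ is odd, we may antisymmetrize the kernel in $x$. Its operator norm is then at most $C\min(1,|x|/|s|)$, because $\|\mathcal Me^{-\mathcal M|s|/2}\|\le C/|s|$. We apply the Cauchy-Schwarz inequality and \eqref{E1} to the term $\|\psi\|+\|\psi'\|$, and the uniform bound to $\|U\psi\|$. For $|x|\le1$ this gives
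\[
\|\varphi'(x)\|\le C\Big(|x|^{1/2}+\alpha^{-1/2}|x|\ln\frac2{|x|}\Big).
\]
Hence, for $|\alpha y|\le1$,
\[
\|\varphi'(\alpha y)\|\le C\alpha^{1/4}(1+|y|),\qquad \|\varphi(\alpha y)-\varphi(0)\|\le C\alpha^{5/4}(1+y^2).
\]
On $[-1,1]$ we have $\psi=e^J\varphi$ and $\psi'=e^J(\varphi'+J'\varphi)$, with $J'(\alpha y)=ca(y)$. This proves \eqref{E4} with $\rho_*=\|\varphi(0)\|^2$.

\subsection{The fourth moment and continuity}

The singular part of the Hessian $A$ is the positive semidefinite matrix
\[
A_0=\frac12\sum_{j<l}V(x_j-x_l)(e_j-e_l)(e_j-e_l)^T .
\]
Equations \eqref{bochner} and \eqref{stress}, the definition of $\sigma$ and the bound on $\rho_3$ give
\begin{gather*}
\langle\|A\|^2\rangle=L\int V_\alpha(\sigma+2\tau),\qquad \langle{\rm tr}AA_0\rangle=L\int V_\alpha\sigma,\\
\langle\|A_0\|^2\rangle=\frac L2\int V_\alpha V\rho_2+O(L).
\end{gather*}
Use \eqref{sumrule} with $\omega=v$, for which $c\Omega'=V/2$. The pressure and the three-body term are bounded by \eqref{add} and \eqref{E1}. After an integration by parts,
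\[
\int V_\alpha\sigma=\int V_\alpha\big(\tfrac12V\rho_2+c\Omega\rho_2'\big)+O(1).
\]
The terms of order $1/\alpha$ therefore cancel in
\[
L^{-1}\langle\|A-A_0\|^2\rangle=\int V_\alpha(2\tau-c\Omega\rho_2')+O(1).
\]
The right side is bounded, by \eqref{E4} and $|\rho_2'|\le2\sqrt{\rho_2\tau}$. From $\int\partial_j(h_j^3\Psi^2)=0$ and $(A_0)_{jj}\ge0$ we obtain
\[
2\langle h_j^4\rangle=-3\langle h_j^2A_{jj}\rangle\le3\langle h_j^4\rangle^{1/2}\langle(A-A_0)_{jj}^2\rangle^{1/2}.
\]
This proves \eqref{E2}.

The first bound in \eqref{E3} follows from $|\rho_2'|\le2\sqrt{\rho_2\tau}$ and \eqref{E1}. For the second, let $t\le1$, and let $M_j$ count the ordered pairs of other particles within distance $2t$ of $x_j$. The bounds on $\rho_3$, $\rho_4$ and $\rho_5$ give $\langle M_j^{4/3}\rangle\le\langle M_j^2\rangle\le Ct^2$. By \eqref{E2} and H\"older's inequality,
\begin{equation}
\int_{|z|<t}|\nabla R|\,d^2z\le\frac CL\sum_j\langle|h_j|M_j\rangle\le Ct^{3/2}.\label{morrey}
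\end{equation}
Apply the Poincar\'e inequality on the discs of radii $2^{-p}t$ and sum over $p\ge0$. Since $R$ is continuous, this gives \eqref{E3}. For $t>1$ the bound follows from \eqref{E1}.

\subsection{Zero width}

At fixed $N$ and $L$, the 1D Sobolev inequality shows that the quadratic forms of widths $\alpha$ and $0$ differ by $O(\alpha^{1/2})\|\cdot\|_{H^1}^2$. The ground state energy therefore converges as $\alpha\to0$, and the ground state converges in $H^1$. The bounds \eqref{E1} and \eqref{morrey}, and hence \eqref{E3}, pass to the limit. So does \eqref{E2}, by Fatou's lemma.

\section{Proof of the Gradient Bound}
\label{Gradient}

The ordered sector, taken modulo common translations, is a simplex whose walls are $d_m=0$. Put $\nu_m=e_{m+1}-e_m$ and $D_m=\nu_m\cdot\nabla$, with indices modulo $N\ge3$. The LL ground state is a finite sum of plane waves in this sector \cite{LL,Dorlas}, and it is strictly positive by the Feynman-Kac formula. Thus $h$ is smooth up to the boundary, and
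\begin{equation}
\Delta h+|\nabla h|^2=-E,\qquad p_m=c\ \text{ on the wall }d_m=0.\label{LLh}
\end{equation}
Let $\kappa(d)=c/(1+cd/2)$ and $f_k=\kappa(d_k)-p_k$. We must show that $f_k\ge0$. The method is Kato's inequality, summed over $k$.

Put $\mathcal L=\Delta+2\nabla h\cdot\nabla$. Differentiating \eqref{LLh} gives $\mathcal Lp_k=0$. Since $\kappa'=-\kappa^2/2$ and $\kappa''=\kappa^3/2$,
\begin{equation}
\mathcal Lf_k=2\kappa''+2\kappa'p_k=\kappa(d_k)^2f_k.\label{Lf}
\end{equation}
On wall $m$ the tangential derivatives of $p_m$ vanish, so $D_mp_k=D_kp_m=\frac12(\nu_k\cdot\nu_m)D_mp_m$. On that wall we therefore have
\begin{equation}
f_m=0,\qquad D_mf_{m\pm1}=-\tfrac12D_mf_m-\tfrac12\big[c^2-\kappa(d_{m\pm1})^2\big]\le-\tfrac12D_mf_m,\label{bc}
\end{equation}
and $D_mf_k=0$ for $k\ne m,m\pm1$.

Multiply \eqref{Lf} by $\Psi^2\zeta(f_k)$, where $\zeta$ is smooth and non-decreasing. Integrate by parts over the smaller simplex $\mathcal S_t=\{d_m\ge t\text{ for all }m\}$, and drop the non-positive term containing $\zeta'$. Then let $\zeta(f)$ tend boundedly to $-1_{f<0}$. With $f^-=\max(-f,0)$, we obtain
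\begin{equation}
\sum_k\int_{\mathcal S_t}\Psi^2\kappa(d_k)^2f_k^-\le\frac1{\sqrt2}\sum_m\int_{\partial\mathcal S_t\cap\{d_m=t\}}\Psi^2\sum_k1_{f_k<0}\,D_mf_k .\label{kato}
\end{equation}
For a point $x$ of the face $d_m=t$, let $q$ be the value of $D_mf_m$ at the wall point $x-t\nu_m/2$. The error terms in this paragraph are taken at fixed $N$. Since $f_m(x)=tq/2+O(t^2)$, the term $k=m$ of the inner sum is at most $-q^-+O(t)$. By \eqref{bc}, each of the terms $k=m\pm1$ is at most $q^-/2+O(t)$, and the others are $O(t)$. The right side of \eqref{kato} is thus at most $O(t)$. Letting $t\to0$ gives $f_k^-=0$, which is \eqref{grad}.

\section{Proof of the Stability Estimate}
\label{Stability}

We represent the two states by diffusions and compare them with their midpoint. The control representation of a ground state energy is due to Holland \cite{Holland}, and the averaging of controls follows Borell \cite{Borell}. Coupling through a common noise was used for interface models by Funaki and Spohn \cite{FS}. Here the strict convexity is supplied by \eqref{grad}.

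\subsection{The coupling}

In the ordered sector, consider the reflected diffusions
\begin{equation}
dX=u\,dt+\sqrt2\,dB+\sum_k\nu_k\,dK_k,\qquad dY=\hat u\,dt+\sqrt2\,dB+\sum_k\nu_k\,d\hat K_k,
\end{equation}
driven by the same Brownian motion $B$. The drifts are $u=2\nabla h(X)$ and $\hat u=2\nabla\hat h(Y)$. The processes $K_k$ and $\hat K_k$ are continuous and non-decreasing, and they grow only when $X$ or $Y$, respectively, is on wall $k$. The sector is convex and the drifts are bounded and Lipschitz, so strong solutions exist \cite{Tanaka}.

We start the spacings of $X$ and $Y$ from the laws proportional to $\Psi^2$ and $\hat\Psi^2$. Each of these laws is invariant. Moreover, the mean of $\int_0^1G(X)\,dK_k$ is the integral of $G$ against the stationary density evaluated at $d_k=0$, and likewise for $Y$ \cite{Chen}.

An overline denotes the expectation of the average over a time interval $[0,t]$, and $\dot K\,dt$ stands for $dK$. We omit terms that are $O(1/t)$ at fixed $N$ and fixed cutoff scale, since $t\to\infty$ is taken first.

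Let $Z$ be any process in the sector of the same form, with drift $u^Z$ and non-decreasing $K_k^Z$. We do not require that $K^Z_k$ grow only on the wall. It\^o's formula for the bounded function $h(Z)$, together with \eqref{LLh}, gives
\begin{equation}
\mathcal C(Z):=\overline{\tfrac14|u^Z|^2+c\sum_k\dot K_k^Z}=E+\overline{\big|\tfrac12u^Z-\nabla h(Z)\big|^2+\sum_k\big(c-p_k(Z)\big)\dot K_k^Z}.\label{cost}
\end{equation}
In particular $\mathcal C(X)=E$, and
\[
\mathcal C(Y)=E+\int\hat\Psi^2|\nabla\hat h-\nabla h|^2=(\hat\Psi,\mathcal H_{\rm LL}\hat\Psi)\le E+\eta L .
\]
From now on $Z=(X+Y)/2$. The definition of $\mathcal C$ gives
\[
\mathcal C(Z)=\tfrac12\mathcal C(X)+\tfrac12\mathcal C(Y)-\tfrac1{16}\overline{|u-\hat u|^2}.
\]
By \eqref{grad}, $c-p_k\ge C^{-1}\min(d_k,1)$. Equation \eqref{cost} therefore yields
\begin{equation}
\overline{|u-\hat u|^2}+\overline{\sum_k\min\big(d_k(Z),1\big)\big(\dot K_k+\dot{\hat K}_k\big)}\le C\eta L.\label{gain}
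\end{equation}

\subsection{Comparison of close pairs}

Fix $0<r\le1$ and put $\lambda=1/r$. Below, $\sum_{i<l}$ runs over $1\le i\le N$ and all integers $l>i$, with the positions extended periodically. Define
\[
\Theta(x)=\sum_{i<l}e^{-\lambda(x_l-x_i)},\qquad \xi_{il}=e^{-\lambda(X_l-X_i)/2},\qquad \hat\xi_{il}=e^{-\lambda(Y_l-Y_i)/2}.
\]
The convexity defect of $\Theta$ is a sum of squares,
\[
\Phi=\Theta(X)+\Theta(Y)-2\Theta(Z)=\sum_{i<l}(\xi_{il}-\hat\xi_{il})^2 .
\]
Direct differentiation gives
\begin{gather*}
D_k\Theta=-2\lambda+\lambda(1-e^{-\lambda d_k})(2+S_k),\\
S_k=\sum_{l>k+1}e^{-\lambda(x_l-x_{k+1})}+\sum_{l<k}e^{-\lambda(x_k-x_l)} .
\end{gather*}
The constant $-2\lambda$ cancels when It\^o's formula is applied to $\Phi$. With $u_{il}=u_l-u_i$, we obtain
\begin{equation}
\begin{split}
2\lambda^2\overline\Phi={}&\lambda\,\overline{\sum_{i<l}\big[(\xi_{il}-\hat\xi_{il})^2u_{il}+(\xi_{il}-\hat\xi_{il})\hat\xi_{il}(u_{il}-\hat u_{il})\big]}\\
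&+\lambda\,\overline{\sum_k\big(1-e^{-\lambda d_k(Z)}\big)\big(2+S_k(Z)\big)\big(\dot K_k+\dot{\hat K}_k\big)}.
\end{split}\label{ito}
\end{equation}

We first bound the drift term. Let $W_i(x)=\sum_{l\ne i}e^{-\lambda|x_l-x_i|/2}$. By \eqref{E1}, $\sum_i\langle W_i^4\rangle\le CL$ in both states. Use the inequality $\lambda|y|\le\frac12\lambda^2+4r|y|^3$ for the first summand, and $|yz|\le\frac12(y^2+z^2)$ for the second. The first line of \eqref{ito} is then at most
\[
\lambda^2\overline\Phi+Cr\,\overline{\sum_i|u_i|^3\big[W_i(X)+W_i(Y)\big]}+C\,\overline{\sum_i|u_i-\hat u_i|^2W_i(Y)} .
\]
By H\"older's inequality and \eqref{E2}, the middle term is at most $CrL$. For the last term we use the exponents $2,4,4$, bounding one factor $|u_i-\hat u_i|$ by \eqref{gain} and the other by \eqref{E2}. It is at most $C\sqrt\eta\,L$.

Next we bound the wall term. When $K_k$ grows we have $X_k=X_{k+1}$, and hence
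\[
S_k(Z)\le\sum_{l\ne k,k+1}\theta_l\le1+\sum_{l<l'}\theta_l\theta_{l'},\qquad \theta_l=e^{-\lambda|X_l-X_k|/2}\le1 .
\]
The double sum also omits $k$ and $k+1$, and the second step is Bonferroni's inequality. The formula for the mean of $dK_k$ and the bound on $\rho_4$ give
\[
\overline{\sum_k\dot K_k\sum_{l<l'}\theta_l\theta_{l'}}\le CLr^2 .
\]
Here and below, terms with two labels that are congruent modulo $N$ involve a distance of at least $L/2$. Their contribution per particle is exponentially small in $L/r$, and it is absorbed in the bounds. The same argument applies to $\hat K_k$, with $Y$ in place of $X$.

Since $1-e^{-\lambda d}\le\min(\lambda d,1)\le\lambda\min(d,1)$, Eq.~\eqref{gain} now bounds the second line of \eqref{ito} by $CL(\lambda^2\eta+r)$. Collecting terms, and using $r^2\sqrt\eta\le r^4+\eta$, we find
\begin{equation}
\overline\Phi\le CL(\eta+r^3).\label{Phi}
\end{equation}

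\subsection{The contact correlations}

Let $\Theta_3(x)=\sum_{i<l}(l-i-1)e^{-\lambda(x_l-x_i)}$, which is a sum over ordered triples. In either state, \eqref{E1} and \eqref{E3} give
\begin{gather*}
\langle\Theta\rangle=Lr\big[\rho_2(0)+O(r^{1/2})\big],\qquad \langle\Theta_3\rangle=Lr^2\big[R(0)+O(r^{1/2})\big],\\
\Big\langle\sum_{i<l}(l-i-1)^2e^{-\lambda(x_l-x_i)}\Big\rangle\le CLr^2 .
\end{gather*}
Write $\xi^2-\hat\xi^2=(\xi-\hat\xi)(\xi+\hat\xi)$ and apply the Cauchy-Schwarz inequality. The two means of $\Theta$ differ by at most $C(Lr\overline\Phi)^{1/2}$, and those of $\Theta_3$ by at most $C(Lr^2\overline\Phi)^{1/2}$. By \eqref{Phi},
\[
|\hat\rho_2(0)-\rho_2(0)|+|\hat R(0)-R(0)|\le C\big[r^{1/2}+r^{-1}(\eta+r^3)^{1/2}\big].
\]
The choice $r=\eta^{1/3}$ proves \eqref{stab}.

\section{Derivation of the Phase Shift}
\label{Phase}

On the line, the even two-body solution with quasimomentum difference $k$ satisfies
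\[
f(x)=\cos\frac{kx}2+c\int\frac{\sin(k|x-y|/2)}k\,v_\alpha(y)f(y)\,dy .
\]
At large $|x|$ it behaves as $\cos(kx/2)+[c_{\rm eff}(k)/k]\sin(k|x|/2)$, where
\[
c_{\rm eff}(k)=c\int\cos(ky/2)\,v_\alpha(y)f(y)\,dy .
\]
Thus $\vartheta(k)=2\tan^{-1}[k/c_{\rm eff}(k)]$ and $a_{\rm 1D}=-2/c_{\rm eff}(0)$. In the norm $\sup|f|/(1+|x|/\alpha)$ the integral operator has size $O(\alpha)$, so the Born series converges. Its first three terms give
\begin{equation}
\begin{split}
c_{\rm eff}(k)&=c\Big(1-\frac{\alpha^2k^2}4\Big)+\frac{m_1}2c^2\alpha+\frac{m_2}4c^3\alpha^2+O(\alpha^3)\\
&=\tilde c-\frac{c\alpha^2}4(k^2+c^2)+O(\alpha^3).
\end{split}
\end{equation}
The remainder and its $k$-derivative are uniform for bounded $k$. For the Gaussian, the term linear in $\alpha$ also appears in the two-body calculation of Ref.~\cite{Jmatrix}. Since $\partial_c[2\tan^{-1}(k/c)]=-2k/(k^2+c^2)$, Eq.~\eqref{phase} follows.

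The LL integral operator in \eqref{lieb} is a contraction, and $dn/dQ>0$. The remainder in \eqref{phase} therefore changes the energy at fixed density by $O(\alpha^3)$. The term $\frac12c\alpha^2k$ replaces the $1$ in \eqref{lieb} by $z=1+\frac12c\alpha^2n$. The solution is then $z$ times the LL solution at density $n/z$ and coupling $\tilde c$, so
\[
\mathcal E_{\rm ABA}=z\,\mathcal E_{\rm LL}(n/z,\tilde c)+O(\alpha^3).
\]
Expanding in $z-1$, with $P_{\rm LL}=n\partial_n\mathcal E_{\rm LL}-\mathcal E_{\rm LL}$, gives \eqref{eaba}.

\end{document}
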